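\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\qed{\quad \vrule height7.5pt width4.17pt depth0pt}
\newcommand{\Zd}{\mathbf{Z}^d}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Sharp extinction rates and an extinction criterion for a parabolic stochastic PDE on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mueller and Perkins proved that non-negative solutions of
\[
du(t,x)=\Delta u(t,x)dt+u^\gamma(t,x)dB_x(t),\quad x\in\Zd,
\]
die out in finite time if $1/2\le\gamma<1$ and the initial function has finite support. We determine how fast this happens and which noise coefficients cause it.

Our first result holds for every $0<\gamma<1$, every initial function of finite mass $Z_0$, and every random walk generator in place of $\Delta$. Up to constants depending only on $\gamma$, the probability of surviving to time $t$ is
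\[
\frac{Z_0}{Z_0+t\,G(t)^{(2\gamma-1)/(2-2\gamma)}},
\]
where $G(t)$ is the mean time that two independent walks spend together before time $t$. For $\Delta$, the decay is a power depending on $\gamma$ if $d=1$, it is $1/t$ with a logarithmic correction if $d=2$, and it is $1/t$ if $d\ge3$.

In our second result $u^\gamma$ is replaced by $\sigma(u)$, where $\sigma(z)/z$ is non-increasing. Solutions of finite mass die out almost surely if $\int_{0+}z\sigma(z)^{-2}dz<\infty$. Otherwise they are strictly positive at all sites and all positive times.
\end{abstract}

\section{Introduction}

The total mass of a super-Brownian motion or a super-random walk solves Feller's equation $dZ=\sqrt Z\,dB$. Whatever the spatial motion, we therefore have
\begin{equation}
\label{feller}
P(Z_t>0)=1-e^{-2Z_0/t}.
\end{equation}
This formula reflects the independence of different families of particles. When the branching rate depends on the local density, that independence is lost and the total mass no longer solves a closed equation. In this article we find a substitute for (\ref{feller}) for one such interacting model.

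Let $q$ be a non-negative function on $\Zd\setminus\{0\}$ with $\kappa=\sum_yq(y)<\infty$, and set
\[
Qf(x)=\sum_yq(y)[f(x+y)-f(x)].
\]
This operator generates a random walk with semigroup $P_tf(x)=\sum_yp_t(y-x)f(y)$. The main example is the discrete Laplacian $\Delta$, for which $q$ is the indicator of the $2d$ neighbors of the origin. For $0<\gamma<1$ we consider
\begin{equation}
\label{system}
\begin{aligned}
du(t,x)&=Qu(t,x)dt+u^\gamma(t,x)dB_x(t),\quad x\in\Zd,\\
u(0,x)&=u_0(x)\ge0,\qquad \sum_xu_0(x)<\infty.
\end{aligned}
\end{equation}
The $B_x$ are independent $(\mathcal F_t)$-Brownian motions, and the filtration satisfies the usual conditions. A \emph{solution} always means a non-negative adapted solution with continuous paths in $\ell^1(\Zd)$. For $Q=\Delta$ and $\gamma\ge1/2$, existence and uniqueness are shown in Section 2 of \cite{mp00}; for weak solutions of such systems in general see \cite{ss80}. Our theorems apply to every solution, and the proofs do not use uniqueness. We write
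\[
Z_t=\sum_xu(t,x),\qquad \zeta=\inf\{t:Z_t=0\}.
\]
The process $Z$ is a non-negative local martingale (Lemma \ref{l.mass}), so $u$ vanishes identically from time $\zeta$ on.

The quadratic variation of $Z$ grows at rate $\sum_xu(t,x)^{2\gamma}$. If $\gamma\le1/2$ this rate is at least $Z_t^{2\gamma}$, and $\zeta<\infty$ follows from a one-dimensional comparison. If $\gamma=1$, the Feynman-Kac formula shows that a non-zero solution never dies. For $1/2<\gamma<1$ the rate can be an arbitrarily small fraction of $Z_t^{2\gamma}$, because the mass may be spread over many sites. Mueller and Perkins overcame this difficulty by cutting the solution into localized pieces and showing that few of them survive. Their main result, Theorem 1 of \cite{mp00}, states that $\zeta<\infty$ a.s.\ when $Q=\Delta$, $1/2\le\gamma<1$ and $u_0$ has finite support. It does not give a rate.

To state our first theorem, let
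\begin{equation}
\label{defa}
r(t)=\sum_xp_t(x)^2,\qquad G(t)=\int_0^tr(s)ds,\qquad a(t)=t\,G(t)^{\frac{2\gamma-1}{2-2\gamma}}.
\end{equation}

\begin{theorem}
\label{t1}
Let $0<\gamma<1$. There are constants $0<c_1\le c_2<\infty$, depending only on $\gamma$, such that for all $d$, $Q$ and $u_0$, every solution of (\ref{system}) satisfies
\begin{equation}
\label{main}
c_1\frac{Z_0}{Z_0+a(t)}\le P(\zeta>t)\le c_2\frac{Z_0}{Z_0+a(t)}\qquad\mbox{for all }t>0.
\end{equation}
In particular, $\zeta<\infty$ with probability 1.
\end{theorem}

If $Q=\Delta$, then $r(t)=p_{2t}(0)$ is of order $(1+t)^{-d/2}$. Hence for each fixed $u_0\ne0$, as $t\to\infty$,
\[
P(\zeta>t)\asymp
\begin{cases}
t^{-(3-2\gamma)/(4-4\gamma)}&\mbox{if }d=1,\\
t^{-1}(\log t)^{-(2\gamma-1)/(2-2\gamma)}&\mbox{if }d=2,\\
t^{-1}&\mbox{if }d\ge3,
\end{cases}
\]
where $\asymp$ means that the ratio stays between two positive constants. Thus $E\zeta<\infty$ exactly when $d=1$ and $\gamma>1/2$, or $d=2$ and $\gamma>3/4$. We do not determine whether $a(t)P(\zeta>t)$ converges.

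The form of $a(t)$ can be guessed as follows. A particle which sees density $\Lambda$ branches at rate $\Lambda^{2\gamma-1}$. At time $t$, its relatives then contribute about $G(t)\Lambda^{2\gamma-1}$ to the density at its own site. Equating this to $\Lambda$ gives the branching rate $a(t)/t$, and inserting that rate in (\ref{feller}) suggests (\ref{main}).

The proof does not decompose the solution. We apply It\^o's formula to the power $3-2\gamma$ of the martingales $s\mapsto P_{t-s}u(s,\cdot)(x)$ and sum over $x$. For this power, convexity compares the resulting drift with $r(t-s)Z_s$, however the mass is arranged. It follows that most of the expected mass cannot remain on paths with $Z<L$ once $a(t)$ is large compared with $L$. Iterating over dyadic values of $L$ gives the upper bound. The lower bound comes from the second moment method. The martingales $P_{t-s}u(s,\cdot)(x)$ are a standard tool (see \cite{wal86}), and the idea of viewing them as approximate diffusions run on the clock $G$ is familiar from the work of Dunlap and Gu \cite{dg22} in the plane.

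Let us mention the closest other results. For the stochastic heat equation on $\mathbf R$, finite time extinction goes back to Theorem 3.10 of \cite{mp92}. Han, Kim and Yi \cite{hky26} recently proved instantaneous shrinking of supports on $\mathbf R$ by showing that the tail of the solution dies quickly. For $\gamma>1/2$ they assume that $u_0$ has a spatial moment of order greater than $(2\gamma-1)/(2-2\gamma)$; no such condition appears in Theorem \ref{t1}. On the lattice, Hughes and Ortgiese \cite{ho26} showed that for $\gamma<1/2$ the support is finite at almost all times. For Lipschitz noise coefficients, decay as $t\to\infty$ is studied in \cite{shi92}, \cite{gjks15} and \cite{cckk17}. We know of no earlier determination of the order of $P(\zeta>t)$ for $\gamma\ne1/2$.

Next we locate the boundary between the behavior for $\gamma<1$ and for $\gamma=1$. Consider
\begin{equation}
\label{system2}
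du(t,x)=\Delta u(t,x)dt+\sigma(u(t,x))dB_x(t),\quad x\in\Zd.
\end{equation}

\begin{theorem}
\label{t2}
Let $\sigma$ be continuous on $[0,\infty)$ with $\sigma(0)=0$, and suppose that $\sigma(z)/z$ is strictly positive and non-increasing on $(0,\infty)$. Let $u$ be a solution of (\ref{system2}) with $0<Z_0<\infty$.
\begin{itemize}
\item[(a)] If $\int_0^1z\sigma(z)^{-2}dz<\infty$, then $\zeta<\infty$ with probability 1.
\item[(b)] If $\int_0^1z\sigma(z)^{-2}dz=\infty$, then with probability 1, $u(t,x)>0$ for all $t>0$ and $x\in\Zd$.
\end{itemize}
\end{theorem}

For example, if $\sigma(z)=z[\log(e+1/z)]^\alpha$ with $\alpha\ge0$, extinction occurs if and only if $\alpha>1/2$. The integral is the one in Feller's test for $dX=\sigma(X)dB$ to reach 0, so migration does not move the threshold at all. Part (b) is a routine one-dimensional argument, and the work lies in (a). There we use a time dependent version of the square root of a smoothed solution. Fractional powers are a classical device for linear systems; see Chapter IX of \cite{lig85}, and \cite{cckk17}. On $\mathbf R$, conditions on $\sigma$ near 0 for strict positivity and for compact support are given in \cite{hky24}.

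Section 2 collects the moment estimates. Theorem \ref{t1} is proved in Section 3 and Theorem \ref{t2} in Section 4.

\section{Some Lemmas}

It is convenient to work with the more general equation
\begin{equation}
\label{gen}
du(t,x)=Qu(t,x)dt+H(t,x)dB_x(t),\quad x\in\Zd,
\end{equation}
where each $H(\cdot,x)$ is non-negative, predictable and locally square integrable. Solutions are understood as before, except that $u_0$ may be random and $\mathcal F_0$-measurable. If $u$ is a solution, $s\ge0$ and $\mathcal A\in\mathcal F_s$, then $\one_{\mathcal A}u(s+\cdot,\cdot)$ solves (\ref{gen}) for the shifted filtration and Brownian motions, with coefficient $\one_{\mathcal A}H(s+\cdot,\cdot)$. We call this \emph{restarting at $s$ on $\mathcal A$}. It preserves the relations $H\ge u^\gamma$ and $H=\sigma(u)$.

Throughout, $\|\cdot\|_p$ is the norm of $\ell^p(\Zd)$, and
\[
\nu=\frac1{2-2\gamma},\qquad\mbox{so that}\qquad a(t)=tG(t)^{\nu-1}.
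\]
Note that $\nu\ge1$ if and only if $\gamma\ge1/2$. Since $P_t$ is a contraction on $\ell^2$, the function $r(t)=\|P_t\one_{\{0\}}\|_2^2$ is non-increasing. Hence for $0<\lambda\le1$,
\begin{equation}
\label{scale}
\lambda G(t)\le G(\lambda t)\le G(t),\qquad a(\lambda t)\ge\lambda^{\nu\vee1}a(t).
\end{equation}
Also $a(t)\to\infty$ as $t\to\infty$, because $0<G(1)\le G(t)\le t$ for $t\ge1$.

In the rest of this section $L>0$ is fixed and $u$ solves (\ref{gen}) with $Z_0\le L$. We put
\[
\mu=EZ_0,\qquad \tau=\tau_L=\inf\{t:Z_t\ge L\}.
\]

\begin{lemma}
\label{l.mass}
The process $Z_{t\wedge\tau}$ is a bounded martingale, and
\begin{equation}
\label{mass2}
EZ_{t\wedge\tau}^2=EZ_0^2+E\int_0^{t\wedge\tau}\sum_xH(s,x)^2ds\le L\mu.
\end{equation}
Moreover,
\begin{equation}
\label{optional}
E[Z_t;\tau>t]+LP(\tau\le t)=\mu.
\end{equation}
In particular, $E[Z_t;\tau>t]$ is non-increasing in $t$.
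\end{lemma}

\noindent\textbf{Proof.}
For finite $F\subset\Zd$, let
\[
N^F_t=\sum_{x\in F}\int_0^{t\wedge\tau}H(s,x)dB_x(s)
=\sum_{x\in F}\Big[u(t\wedge\tau,x)-u_0(x)-\int_0^{t\wedge\tau}Qu(s,x)ds\Big].
\]
Since $\|Qf\|_1\le2\kappa\|f\|_1$, we have $|N_t^F|\le L+2\kappa Lt$. So $N^F$ is a martingale, and $E(N^F_t)^2=E\int_0^{t\wedge\tau}\sum_{x\in F}H(s,x)^2ds$. As $F\uparrow\Zd$, $N^F_t$ converges boundedly to $Z_{t\wedge\tau}-Z_0$, because $\sum_xQf(x)=0$ for $f\in\ell^1$. This proves the martingale property and the equality in (\ref{mass2}). The rest follows from $EZ_{t\wedge\tau}=\mu$, $Z_{t\wedge\tau}\le L$, and $Z_\tau=L$ on $\{\tau<\infty\}$. \qed

\medskip
Letting $L\to\infty$, we see that for bounded $Z_0$ the total mass is a non-negative continuous local martingale. It is therefore a supermartingale, it converges a.s., and it is absorbed at 0.

We now switch off the noise at time $\tau$. Define
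\[
\bar u(t,\cdot)=P_{t-t\wedge\tau}\,u(t\wedge\tau,\cdot),\qquad \bar H(t,x)=H(t,x)\one(t\le\tau).
\]
Then $\bar u$ solves (\ref{gen}) with coefficient $\bar H$, and its total mass is $Z_{t\wedge\tau}$. For fixed $t$ and $0\le s\le t$, let $m_s(x)=P_{t-s}\bar u(s,\cdot)(x)$. The operator $Q$ is bounded on $\ell^2$, and by (\ref{mass2}) the martingale part of $\bar u$ is square integrable in $\ell^2$. It\^o's product rule therefore gives
\begin{equation}
\label{mild}
m_s(x)=P_tu_0(x)+\sum_y\int_0^sp_{t-s'}(y-x)\bar H(s',y)dB_y(s').
\end{equation}
Thus $m_s(x)$ is a martingale with values in $[0,L]$, and $m_t(x)=\bar u(t,x)$. We will compare the three quantities
\[
S(t)=\sum_xE\bar H(t,x)^2,\quad A(t)=\sum_xE\bar u(t,x)^2,\quad D(t)=\sum_xE\bar u(t,x)^{3-2\gamma}.
\]

\begin{lemma}
\label{l.energy}
For every $T>0$,
\[
\int_0^TA(t)dt\le G(T)\,EZ_{T\wedge\tau}^2
\qquad\mbox{and}\qquad
G(T)\int_0^TS(t)dt\le\int_0^{2T}A(t)dt.
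\]
\end{lemma}

\noindent\textbf{Proof.}
By (\ref{mild}),
\[
A(t)=E\|P_tu_0\|_2^2+\int_0^tr(t-s)S(s)ds,
\]
and $\|P_tu_0\|_2^2\le r(t)Z_0^2$ by Minkowski's inequality. For the first bound, integrate over $[0,T]$ and use (\ref{mass2}). For the second, integrate over $[0,2T]$ and keep only the region $s\le T$, $t-s\le T$ of the double integral. \qed

\medskip
The next inequality explains the exponent $3-2\gamma$.

\begin{lemma}
\label{l.tangent}
Let $f\in\ell^1$ be non-negative, let $m=P_sf$, and set
\[
\Sigma_s(f)=\sum_{x:\,m(x)>0}\ \sum_yp_s(y-x)^2\,m(x)^{1-2\gamma}f(y)^{2\gamma}.
\]
Then $\Sigma_s(f)\ge r(s)\|f\|_1$ if $\gamma\ge1/2$, and $\Sigma_s(f)\le r(s)\|f\|_1$ if $\gamma<1/2$.
\end{lemma}

\noindent\textbf{Proof.}
If $\gamma\ge1/2$, the function $z^{2\gamma}$ lies above its tangent at $m(x)$, so
\[
m(x)^{1-2\gamma}f(y)^{2\gamma}\ge2\gamma f(y)-(2\gamma-1)m(x).
\]
If $\gamma<1/2$, the reverse inequality holds. Multiply by $p_s(y-x)^2$ and sum, using
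\[
\sum_{x,y}p_s(y-x)^2f(y)=\sum_{x,y}p_s(y-x)^2m(x)=r(s)\|f\|_1.
\]
A site $x$ with $m(x)=0$ contributes to neither of these sums, since then $p_s(y-x)f(y)=0$ for all $y$. \qed

\begin{lemma}
\label{l.power}
Let $\beta=3-2\gamma$ and $c_\gamma=\beta(\beta-1)/2$.
\begin{itemize}
\item[(a)] If $\gamma\ge1/2$ and $H\ge u^\gamma$, then $D(t)\ge c_\gamma G(t)E[Z_t;\tau>t]$.
\item[(b)] If $\gamma<1/2$ and $H\le u^\gamma$, then $D(t)\le E\|P_tu_0\|_\beta^\beta+c_\gamma\mu G(t)$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.}
For $\varepsilon>0$, It\^o's formula and (\ref{mild}) give
\begin{align*}
E(\bar u(t,x)+\varepsilon)^\beta={}&E(P_tu_0(x)+\varepsilon)^\beta\\
&+c_\gamma E\int_0^{t\wedge\tau}(m_s(x)+\varepsilon)^{1-2\gamma}\sum_yp_{t-s}(y-x)^2H(s,y)^2ds.
\end{align*}
In case (a), let $\varepsilon\downarrow0$ using Fatou's lemma, and then sum over $x$. By Lemma \ref{l.tangent},
\[
D(t)\ge c_\gamma E\int_0^{t\wedge\tau}\Sigma_{t-s}(u(s,\cdot))ds\ge c_\gamma\int_0^tr(t-s)E[Z_s;\tau>s]ds.
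\]
The last assertion of Lemma \ref{l.mass} completes the proof of (a).

In case (b) we have $\beta>2$, so the formula also holds with $\varepsilon=0$. Summing over $x$ and using Lemma \ref{l.tangent}, we bound the second term by $c_\gamma\int_0^tr(t-s)E[Z_s;\tau>s]ds\le c_\gamma\mu G(t)$. \qed

\section{Proof of Theorem \ref{t1}}

We prove somewhat more than was stated. For (\ref{gen}) with non-random $u_0$, the upper bound in (\ref{main}) holds whenever $H\ge u^\gamma$, and the lower bound holds whenever $H\le u^\gamma$. The main step toward the upper bound is the following estimate, in which $u_0$ may be random.

\begin{lemma}
\label{l.escape}
There is a constant $K=K(\gamma)>0$ with the following property. If $u$ solves (\ref{gen}) with $H\ge u^\gamma$ and $Z_0\le L$, and if $a(T)\ge KL$, then
\[
E[Z_T;\tau_L>T]\le\tfrac14EZ_0.
\]
\end{lemma}

\noindent\textbf{Proof.}
We keep the notation of Section 2. We may assume $\mu>0$, and we let $\pi=E[Z_T;\tau>T]/\mu$. By Lemma \ref{l.mass}, $E[Z_t;\tau>t]\ge\pi\mu$ for all $t\le T$. By Lemma \ref{l.energy} and (\ref{mass2}),
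\begin{equation}
\label{Abound}
\int_0^TA(t)dt\le G(T)L\mu.
\end{equation}

Suppose first that $\gamma\ge1/2$. Since $z^{3-2\gamma}=z^{2\gamma-1}(z^2)^{2-2\gamma}$, H\"older's inequality on $\Omega\times\Zd$ gives
\[
D(t)\le\mu^{2\gamma-1}A(t)^{2-2\gamma}.
\]
For $T/2\le t\le T$, Lemma \ref{l.power}(a) and (\ref{scale}) give $D(t)\ge c_\gamma G(T)\pi\mu/2$. Hence $A(t)\ge\mu(c_\gamma G(T)\pi/2)^\nu$ on this interval. Comparing with (\ref{Abound}), we obtain
\[
\pi^\nu\le2(2/c_\gamma)^\nu L/a(T).
\]

Now suppose that $\gamma<1/2$, so that $\nu<1$ and $z=(z^{2\gamma})^\nu(z^2)^{1-\nu}$. We use H\"older's inequality on $[0,T]\times\Omega\times\Zd$, then $H\ge u^\gamma$, (\ref{mass2}) and (\ref{Abound}), to get
\begin{align*}
T\pi\mu\le E\int_0^{T\wedge\tau}Z_t\,dt
&\le\Big(E\int_0^{T\wedge\tau}\sum_xu(t,x)^{2\gamma}dt\Big)^\nu\Big(\int_0^TA(t)dt\Big)^{1-\nu}\\
&\le L\mu\,G(T)^{1-\nu}.
\end{align*}
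That is, $\pi\le L/a(T)$. In both cases $\pi\le1/4$ if $K$ is large enough. \qed

\medskip
For $L>0$ let $f_L(z)=(z/L)\wedge1$. These functions increase to $\one(z>0)$ as $L\downarrow0$. The next lemma lets us halve $L$ at the cost of a short wait.

\begin{lemma}
\label{l.step}
Let $u$ solve (\ref{gen}) with $H\ge u^\gamma$. If $a(T)\ge4KL$, then for every $s\ge0$,
\[
Ef_L(Z_{s+T})\le Ef_{2L}(Z_s).
\]
\end{lemma}

\noindent\textbf{Proof.}
Restart at $s$ on $\mathcal A=\{Z_s<2L\}$. Let $Z'$ be the new total mass, and let $\tau'$ be its hitting time of $4L$. By Lemma \ref{l.escape} and (\ref{optional}), both applied at level $4L$,
\[
E[Z'_T\wedge L]\le E[Z'_T;\tau'>T]+LP(\tau'\le T)\le\tfrac14EZ'_0+\tfrac14EZ'_0.
\]
Dividing by $L$ gives $E[f_L(Z_{s+T});\mathcal A]\le E[f_{2L}(Z_s);\mathcal A]$. On $\mathcal A^c$ we have $f_{2L}(Z_s)=1\ge f_L(Z_{s+T})$. \qed

\medskip
For the lower bound we need a second moment estimate.

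\begin{lemma}
\label{l.second}
Let $u$ solve (\ref{gen}) with $H\le u^\gamma$ and non-random $u_0$. Then for every $T>0$,
\[
EZ_T=Z_0,\qquad EZ_T^2\le(12\vee\nu)\,Z_0(Z_0+a(T)).
\]
\end{lemma}

\noindent\textbf{Proof.}
We may assume $Z_0>0$. Fix $L>Z_0$ and let $V=EZ_{T\wedge\tau}^2/Z_0$, which is finite. By (\ref{mass2}),
\begin{equation}
\label{V}
V=Z_0+Z_0^{-1}\int_0^TS(t)dt.
\end{equation}

If $\gamma\ge1/2$, write $z^{2\gamma}=z^{2-2\gamma}(z^2)^{2\gamma-1}$. H\"older's inequality and Lemma \ref{l.energy} give
\begin{align*}
\int_0^TS(t)dt&\le(TZ_0)^{2-2\gamma}\Big(\int_0^TA(t)dt\Big)^{2\gamma-1}\le Z_0\,a(T)^{2-2\gamma}V^{2\gamma-1}\\
&\le Z_0\big[(2-2\gamma)a(T)+(2\gamma-1)V\big].
\end{align*}
Substituting in (\ref{V}) and solving for $V$, we get $V\le\nu Z_0+a(T)$.

If $\gamma<1/2$, note that $p_t(x)=\sum_yp_{t/2}(y)p_{t/2}(x-y)\le r(t/2)$. Since $\beta-1=1/\nu$, it follows that $\|P_tu_0\|_\beta^\beta\le Z_0(Z_0r(t/2))^{1/\nu}$. Now $z^2=z^{1-\nu}(z^\beta)^\nu$ with $\nu<1$, so H\"older's inequality and Lemma \ref{l.power}(b) give
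\[
A(t)\le Z_0^{1-\nu}D(t)^\nu\le Z_0\big[Z_0r(t/2)+(c_\gamma G(t))^\nu\big].
\]
Here $c_\gamma\le3$, and $G(t)\le2G(T)$ for $t\le2T$. By the second part of Lemma \ref{l.energy},
\[
G(T)\int_0^TS(t)dt\le2Z_0^2G(T)+12Z_0TG(T)^\nu.
\]
Thus (\ref{V}) yields $V\le3Z_0+12a(T)$.

Neither bound on $V$ depends on $L$. As $L\to\infty$, the variables $Z_{T\wedge\tau_L}$ converge to $Z_T$ a.s.\ and are bounded in $L^2$. The lemma follows. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t1}.}
Fix $t>0$ and assume $Z_0>0$. Since $Z$ is absorbed at 0, $P(\zeta>t)=P(Z_t>0)$. The Cauchy-Schwarz inequality gives $P(Z_t>0)\ge(EZ_t)^2/EZ_t^2$, so the lower bound follows from Lemma \ref{l.second}.

For the upper bound, let
\[
T_k=\frac t{k(k+1)},\qquad s_n=\sum_{k=1}^nT_k<t,\qquad
\delta=\inf_{k\ge1}\frac{2^k}{(k(k+1))^{\nu\vee1}}>0,
\]
and put $L_k=2^{-k}\delta a(t)/(4K)$ for $k\ge0$. By (\ref{scale}), $a(T_k)\ge4KL_k$ for all $k\ge1$. Since $Z$ is a supermartingale and $f_{L_n}$ is concave and increasing, $Ef_{L_n}(Z_t)\le Ef_{L_n}(Z_{s_n})$. Applying Lemma \ref{l.step} $n$ times, we obtain
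\[
Ef_{L_n}(Z_t)\le Ef_{L_n}(Z_{s_n})\le Ef_{L_{n-1}}(Z_{s_{n-1}})\le\dots\le f_{L_0}(Z_0).
\]
Let $n\to\infty$. By monotone convergence,
\[
P(Z_t>0)\le1\wedge\frac{4KZ_0}{\delta a(t)}\le\Big(1+\frac{4K}\delta\Big)\frac{Z_0}{Z_0+a(t)}.
\]
The constants $K$ and $\delta$ depend only on $\gamma$, so (\ref{main}) is proved. Finally, $\zeta<\infty$ a.s.\ because $a(t)\to\infty$. \qed

\section{Proof of Theorem \ref{t2}}

In this section $Q=\Delta$, $\sigma$ is as in Theorem \ref{t2}, and $h_0(z)=\sigma(z)^2/z^2$. In Lemmas \ref{l.h}--\ref{l.small} we assume the hypothesis of part (a), which reads $\int_0^1(zh_0(z))^{-1}dz<\infty$. We will show that the total mass tends to 0, and then that a small mass dies within a fixed time with high probability. We begin by replacing $h_0$ with a more regular function.

\begin{lemma}
\label{l.h}
For each $L>0$ there is a $C^1$ function $h:(0,\infty)\to(0,\infty)$, constant on $[L,\infty)$, such that $h\le h_0$ on $(0,L]$,
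\[
-\frac14\le\frac{zh'(z)}{h(z)}\le0,\qquad\mbox{and}\qquad I(z):=\int_0^z\frac{dw}{wh(w)}<\infty.
\]
\end{lemma}

\noindent\textbf{Proof.}
The function $g(z)=1/h_0(z\wedge L)$ is continuous, bounded and non-decreasing. Define
\[
\frac1{h(z)}=\frac14\int_1^\infty g(zw)w^{-5/4}dw=\frac{z^{1/4}}4\int_z^\infty g(w)w^{-5/4}dw.
\]
The first expression shows that $1/h$ is non-decreasing, at least $g$, and constant on $[L,\infty)$. The second shows that $h$ is $C^1$ and that $z^{1/4}h(z)$ is non-decreasing. For $w\ge1$ we have
\[
\int_0^1g(zw)\frac{dz}z\le\int_0^1g(z)\frac{dz}z+g(L)\log w,
\]
so $I(1)<\infty$ by Fubini's theorem. \qed

\medskip
The function $I$ is an increasing bijection of $[0,\infty)$. Its inverse $J$ satisfies $J'=Jh(J)$ on $(0,\infty)$.

\begin{lemma}
\label{l.zero}
With probability 1, $Z_t\to0$ as $t\to\infty$.
\end{lemma}

\noindent\textbf{Proof.}
Fix $L>Z_0$, take $h$ from Lemma \ref{l.h}, and let $\Phi(z)=\int_0^z(e^{4dI(w)}-1)dw$. This function is increasing and convex, and for $0<z\le L$,
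\[
\tfrac12\sigma(z)^2\Phi''(z)-2dz\Phi'(z)\ge\tfrac12z^2h(z)\Phi''(z)-2dz\Phi'(z)=2dz.
\]
Apply It\^o's formula to $\Phi(u(t,x)+\varepsilon)$ up to time $T\wedge\tau_L$, use $\Delta u\ge-2du$, and let $\varepsilon\downarrow0$ with Fatou's lemma. This gives
\[
2d\,E\int_0^{T\wedge\tau_L}u(t,x)dt\le E\Phi(u(T\wedge\tau_L,x))\le\Phi'(L)Eu(T\wedge\tau_L,x).
\]
Summing over $x$ and letting $T\to\infty$, we find that $\int_0^{\tau_L}Z_t\,dt<\infty$ a.s. Almost surely, $Z_t$ converges to a finite limit and $\tau_L=\infty$ for some integer $L>Z_0$. The limit must therefore be 0. \qed

\medskip
A concave function of $u(t,x)$ can grow quickly when a neighboring site carries much more mass. To prevent this we smooth the solution. Let $|x|=\sum_i|x_i|$ and $M=\sum_xe^{-|x|/4}$. For non-negative $f\in\ell^1$, define
\[
\hat f(x)=\sum_ye^{-|x-y|}f(y).
\]
Then $f\le\hat f\le\|f\|_1$ and $\|\hat f\|_1\le M\|f\|_1$. The triangle inequality gives
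\begin{equation}
\label{harnack}
\hat f(y)\le e^{|x-y|}\hat f(x),\qquad\mbox{and hence}\qquad\Delta\hat f\le4d\hat f.
\end{equation}
Our next lemma will show that smoothing costs only a constant factor of the noise.

\begin{lemma}
\label{l.kernel}
Let $W:(0,\infty)\to(0,\infty)$ be non-increasing, with $z^{3/4}W(z)$ non-decreasing. If $f\in\ell^1$ is non-negative and not identically 0, then
\[
\sum_x\hat f(x)W(\hat f(x))\le M^2\sum_x\frac{f(x)^2}{\hat f(x)}W(\hat f(x)).
\]
\end{lemma}

\noindent\textbf{Proof.}
The functions $W\wedge n$ satisfy the same hypotheses. By monotone convergence we may thus assume that $W$ is bounded, and then the left side is finite. By (\ref{harnack}) and the hypotheses, $W(\hat f(x))\le e^{3|x-y|/4}W(\hat f(y))$. Therefore
\[
\sum_x\hat f(x)W(\hat f(x))=\sum_{x,y}e^{-|x-y|}f(y)W(\hat f(x))\le M\sum_yf(y)W(\hat f(y)).
\]
The Cauchy-Schwarz inequality, applied to the last sum, gives the result. \qed

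\medskip
We now build the test function. Take $h$, $I$ and $J$ for $L=1$, and let
\[
c=\frac1{16M^2},\qquad T=\frac{I(1)}{2c}.
\]
For $0\le t<2T$ and $z>0$ define
\begin{gather*}
\phi_t(z)=J\big(I(z)+2c(T-t)^+\big),\qquad\theta(t)=J\big(2c(2T-(t\vee T))\big),\\
\lambda(t)=e^{-4dt}\theta(t)^{-1/2},\qquad\Psi(t,z)=\lambda(t)\,z\,\phi_t(z)^{-1/2}.
\end{gather*}
Note that $\theta=1$ on $[0,T]$ and that $\theta(t)\downarrow0$ as $t\uparrow2T$. Since $\phi_t(z)\ge z$, we have $\Psi(t,z)\le(z/\theta(t))^{1/2}$, so $\Psi$ extends continuously by $\Psi(t,0)=0$. Since $\phi_0\ge1$, we have $\Psi(0,z)\le z$. During $[0,T]$, the function $\Psi$ passes from this at most linear function to a multiple of $\sqrt z$. This stage is what allows us to treat all summable initial functions. During $[T,2T)$ the multiple tends to infinity. Finally, let
\[
W_t(z)=
\begin{cases}
\phi_t(z)^{-1/2}h(\phi_t(z))&\mbox{if }0\le t<T,\\
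z^{-1/2}h(\theta(t))&\mbox{if }T\le t<2T.
\end{cases}
\]

\begin{lemma}
\label{l.test}
Each $W_t$ satisfies the hypotheses of Lemma \ref{l.kernel}. For $t\ne T$ and $0<z\le\theta(t)$,
\begin{equation}
\label{psi}
\begin{gathered}
\partial_t\Psi=-4d\Psi+c\lambda(t)zW_t(z),\qquad0\le z\partial_z\Psi\le\Psi,\\
z^2h(z)\partial_z^2\Psi\le-\tfrac18\lambda(t)zW_t(z).
\end{gathered}
\end{equation}
Also, $\lambda(t)zW_t(z)/\Psi(t,z)$ is bounded uniformly in $z>0$ when $t$ ranges over a compact subset of $[0,T)$ or of $[T,2T)$.
\end{lemma}

\noindent\textbf{Proof.}
For $t\ge T$ we have $\Psi=\lambda(t)\sqrt z$. The assertions then follow from $\theta'=-2c\theta h(\theta)$ and from $h(z)\ge h(\theta(t))$ for $z\le\theta(t)$.

For $t<T$, write $\phi=\phi_t(z)$, and put
\[
R=\frac{h(\phi)}{h(z)}\in(0,1],\qquad\eta(z)=\frac{zh'(z)}{h(z)}\in[-\tfrac14,0].
\]
From $J'=Jh(J)$ we get $\partial_t\phi=-2c\phi h(\phi)$ and $z\partial_z\phi=R\phi$. The first of these identities gives the formula for $\partial_t\Psi$. The second gives
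\[
\partial_z\Psi=\lambda\phi^{-1/2}(1-R/2),\qquad
z\partial_z\log W_t=R\big(\eta(\phi)-\tfrac12\big)\in[-\tfrac34,0],
\]
which proves the claims about $\partial_z\Psi$ and $W_t$. It also gives $z\partial_zR=R(R\eta(\phi)-\eta(z))\ge-R/4$. Hence
\[
z\partial_z^2\Psi=-\lambda\phi^{-1/2}\Big[\frac R2\Big(1-\frac R2\Big)+\frac12z\partial_zR\Big]\le-\frac18\lambda\phi^{-1/2}R.
\]
Multiplying by $zh(z)$ yields the last inequality in (\ref{psi}). The ratio in the final assertion equals $h(\phi)$, which is at most $h(J(2c(T-t)))$. \qed

\begin{lemma}
\label{l.small}
There is a constant $C=C(\sigma,d)$ such that every solution of (\ref{system2}), with possibly random $u_0$ and $Z_0\le1$, satisfies
\[
P(Z_{2T}>0)\le C\,EZ_0.
\]
\end{lemma}

\noindent\textbf{Proof.}
Let $v(t,\cdot)$ be the smoothing $\hat f$ of $f=u(t,\cdot)$. Then
\[
dv(t,x)=\Delta v(t,x)dt+\sum_ye^{-|x-y|}\sigma(u(t,y))dB_y(t),
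\]
and $v(t,x)>0$ for all $x$ as long as $Z_t>0$. Let $\rho$ be the first time $t<2T$ at which $Z_t=0$ or $\max_xv(t,x)\ge\theta(t)$, with $\rho=2T$ if there is no such time. For $t<2T$ put
\[
X_t(x)=\Psi(t\wedge\rho,v(t\wedge\rho,x))\in[0,1],\qquad F(t)=\sum_xEX_t(x).
\]
Then $F(0)\le M\,EZ_0$. We claim that $F(t)\le F(0)$ for all $t<2T$.

For $t<\rho$ we have $u\le v\le1$, so the quadratic variation of $v(t,x)$ grows at rate at least $\sigma(u)^2\ge u^2h_0(v)\ge u^2h(v)$. By It\^o's formula, (\ref{harnack}) and (\ref{psi}), the drift of $X_t(x)$ is at most $b^+_t(x)-b^-_t(x)$, where
\[
b^+_t=c\lambda(t)\,vW_t(v)\one(t<\rho),\qquad b^-_t=\frac{\lambda(t)}{16}\,\frac{u^2}vW_t(v)\one(t<\rho).
\]
Lemma \ref{l.kernel} and the choice of $c$ show that
\begin{equation}
\label{balance}
\sum_xb^+_t(x)\le\sum_xb^-_t(x).
\end{equation}

Let $[t_1,t_2]$ be contained in $[0,T)$ or in $[T,2T)$, and suppose that $F(t_1)<\infty$. For $t$ in this interval,
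\begin{equation}
\label{ito}
EX_t(x)+E\int_{t_1}^tb_s^-(x)ds\le EX_{t_1}(x)+E\int_{t_1}^tb_s^+(x)ds.
\end{equation}
To justify this, first stop when $v(\cdot,x)$ is at most $1/n$, and then let $n\to\infty$ by bounded and monotone convergence. By Lemma \ref{l.test}, $b_s^+(x)\le C'X_s(x)$ on $[t_1,t_2]$ for some constant $C'$. Gronwall's lemma then gives $EX_t(x)\le e^{2C'T}EX_{t_1}(x)$, and so $\sum_xE\int_{t_1}^{t_2}b_s^+(x)ds<\infty$. We may therefore sum (\ref{ito}) over $x$ and use (\ref{balance}) to conclude that $F(t_2)\le F(t_1)$. This proves the claim for $t<T$. Fatou's lemma extends it to $t=T$, and taking $t_1=T$ gives it for $T<t<2T$.

Now suppose that $Z_{2T}>0$. Then $Z$ does not vanish on $[0,2T]$, and $\max_xv(t,x)$ has a positive limit as $t\uparrow2T$, while $\theta(t)\to0$. Hence $\rho<2T$, and $v(\rho,x)=\theta(\rho)$ for some $x$. If $\rho\ge T$, then $\Psi(\rho,\theta(\rho))=e^{-4d\rho}$. If $\rho<T$, then $\theta(\rho)=1$ and $\phi_\rho(1)\le J(2I(1))$. In either case,
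\[
\sum_xX_t(x)\ge c_0:=e^{-8dT}J(2I(1))^{-1/2}\qquad\mbox{for }\rho\le t<2T.
\]
Letting $t\uparrow2T$ in the claim, we get $c_0P(Z_{2T}>0)\le F(0)\le M\,EZ_0$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.}
(a) Let $0<\varepsilon<1$. Restart at time $t$ on $\{Z_t\le\varepsilon\}$ and apply Lemma \ref{l.small}. This gives
\[
P(\zeta=\infty)\le P(Z_{t+2T}>0)\le P(Z_t>\varepsilon)+C\varepsilon.
\]
By Lemma \ref{l.zero}, the first term on the right tends to 0 as $t\to\infty$. Since $\varepsilon$ is arbitrary, $\zeta<\infty$ a.s.

(b) We first show that a site which is occupied stays occupied. For $L>1$ and $0<z\le L$, let
\[
\Theta(z)=\int_z^L(w-z)\sigma(w)^{-2}dw.
\]
By hypothesis $\Theta(0+)=\infty$. Also $\sigma^2\Theta''=1$, and
\[
0\le-z\Theta'(z)\le z\int_z^L\frac{dw}{w^2h_0(L)}\le\frac1{h_0(L)}.
\]
Since $\Delta u\ge-2du$, the drift of $\Theta(u(t,x))$ is at most $C_L=\frac12+2d/h_0(L)$ while $0<u(t,x)\le L$.

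Fix $x$ and $t_0\ge0$, and let $\mathcal A=\{u(t_0,x)>1/L,\ Z_{t_0}<L\}$. For $\varepsilon<1/L$, let $\rho_\varepsilon$ and $\tau'$ be the first times after $t_0$ at which $u(t,x)\le\varepsilon$ and $Z_t\ge L$, respectively. Optional stopping gives, for $t>t_0$,
\[
\Theta(\varepsilon)P(\mathcal A,\ \rho_\varepsilon\le t\wedge\tau')\le\Theta(1/L)+C_L(t-t_0).
\]
Let $\varepsilon\downarrow0$, and then let $L$ and $t$ tend to infinity. We conclude that a.s., for all $x$ and all rational $t_0\ge0$, $u(t_0,x)>0$ implies $u(t,x)>0$ for all $t\ge t_0$.

In particular, $u(\cdot,y)>0$ on $(0,\infty)$ if $u_0(y)>0$. Suppose that $y$ is any site with $u(\cdot,y)>0$ on $(0,\infty)$, that $x$ is a neighbor of $y$, and that $u(t,x)=0$ for some $t>0$. By what we have just proved and by continuity, $u(\cdot,x)$ vanishes on $[0,t]$. Then so does its martingale part, since $\sigma(0)=0$. Equation (\ref{system2}) now gives
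\[
0=\int_0^t\Delta u(s,x)ds\ge\int_0^tu(s,y)ds>0,
\]
a contradiction. Thus positivity on $(0,\infty)$ passes from each site to its neighbors, and hence to all of $\Zd$. \qed

\end{document}
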